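# A short proof of the Tachibana-type theorem for harmonic curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colombo, Mariani and Rigoli proved that a closed $n$-manifold with harmonic curvature and $\lfloor\frac{n-1}{2}\rfloor$-nonnegative curvature operator is locally symmetric, and is a spherical space form if the curvature condition is strict at one point. We give a short, self-contained proof that is the same for all $n\ge3$. It uses no decomposition of the curvature tensor, no normal form for 2-forms and no representation theory. The key estimate is one application of the Cauchy–Schwarz inequality.

## 1. Introduction

Let $(M,g)$ be a connected Riemannian manifold of dimension $n\ge 3$ with curvature tensor $R$. It has *harmonic curvature* if $\operatorname{div}R=0$. Let $\lambda_1\le\dots\le\lambda_N$, $N=\binom n2$, be the eigenvalues of the curvature operator, normalized to equal $1$ on the unit sphere. Put
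$$
m=\Big\lfloor\frac{n-1}{2}\Big\rfloor,\qquad 
\Lambda=\lambda_1+\dots+\lambda_m+\Big(\frac{n-1}{2}-m\Big)\lambda_{m+1}.
$$

**Theorem 1.** *Let $M$ be closed, with harmonic curvature and $\Lambda\ge0$. Then $M$ is locally symmetric. If $\Lambda>0$ at some point, then $M$ is isometric to a quotient of a round sphere.*

Since $\Lambda\ge\frac{n-1}{2m}(\lambda_1+\dots+\lambda_m)$, this contains the main theorem of Colombo, Mariani and Rigoli [CMR, Theorem 1.3], whose hypotheses are placed on $\lambda_1+\dots+\lambda_m$.

### Previous results and proofs

Tachibana [T] proved the theorem for positive or nonnegative curvature operator. Petersen and Wink [PW] introduced the condition on $\lambda_1+\dots+\lambda_m$ and treated Einstein metrics. I know of three proofs for general harmonic curvature.

* The original proof [CMR] decomposes $R$ into its scalar, traceless Ricci and Weyl parts, and computes that the Bochner curvature term splits accordingly. It estimates the Ricci part in an eigenbasis of the Ricci tensor. It estimates the Weyl part as in [PW], using the normal form of a 2-form.
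* Bettiol and Goodman [BG, Theorem 3.16] treat the fractional sum $\Lambda$ for $n\ge5$. Theirs is the shortest earlier proof I know. It applies to each irreducible part of $R$ a general estimate that rests on highest weight theory and the formula for Casimir eigenvalues.
* Li and Petersen [LP] obtain local symmetry under the weaker assumption of $\frac{2(n-1)}3$-nonnegativity, for Einstein metrics and, when $n\le341$, for harmonic curvature. They use finer estimates on the structure constants of $\mathfrak{so}(n)$ and a separate Bochner argument for the Ricci tensor.

### What is new

The contribution of this note is the proof. All three arguments above need one estimate for the Ricci part and another for the Weyl part. Here $R$ is never decomposed, and both estimates are replaced by the following observation.

Rotate $R$ infinitesimally by one of its own eigenforms $\omega$. Then every 2-form $\sigma$ in the image of the resulting tensor is orthogonal to $\omega$. For such $\sigma$, the trivial inequality $|\omega\wedge\sigma|^2\ge0$ supplies exactly the constant needed.

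The surrounding framework is known, and I reprove what I use. Writing the Bochner term through the action of 2-forms goes back to Berger, Meyer, Tachibana and Poor. The use of the projective tensor and the identity for $\sum b_\alpha$ in (7) are due to Tachibana [T]. The weighting argument in Step 4 is from [PW]. Li and Petersen also exploit, in a different way, that the acting forms are eigenforms of $R$. I do not reach their threshold.

Section 2 is the entire proof of Theorem 1, including the Bochner formula. Sections 3 and 4 are supplements. They extend the argument to arbitrary harmonic curvature tensors and shorten the proofs of two theorems of [CMR] on complete manifolds.

## 2. Proof of Theorem 1

We use orthonormal frames and sum over repeated Latin indices. For tensors and matrices, $\langle\cdot,\cdot\rangle$ is the sum of the products of all corresponding components. Our sign convention is that $R_{ijkl}=\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}$ on the unit sphere. The Ricci tensor is $R_{jl}=R_{ijil}$, and the projective curvature tensor is
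$$
P_{ijkl}=R_{ijkl}-\tfrac1{n-1}\big(\delta_{ik}R_{jl}-\delta_{il}R_{jk}\big).
$$

**Lemma.** *If $\omega,\sigma$ are skew-symmetric matrices with $\langle\omega,\sigma\rangle=0$, then their matrix product satisfies $|\omega\sigma|^2\le\frac14|\omega|^2|\sigma|^2$.*

*Proof.* The tensor
$$
(\omega\wedge\sigma)_{ijkl}=\omega_{ij}\sigma_{kl}+\omega_{kl}\sigma_{ij}+\omega_{il}\sigma_{jk}+\omega_{jk}\sigma_{il}-\omega_{ik}\sigma_{jl}-\omega_{jl}\sigma_{ik}
$$
is six times the orthogonal projection of $\omega\otimes\sigma$ onto the alternating tensors. Contract it with $\omega_{ij}\sigma_{kl}$. Each of the last four terms contributes $\omega_{ij}\sigma_{jk}\,\omega_{il}\sigma_{kl}=-|\omega\sigma|^2$. Hence
$$
0\le|\omega|^2|\sigma|^2+\langle\omega,\sigma\rangle^2-4|\omega\sigma|^2.\qquad\square
$$

Fix a point of $M$. Choose an orthogonal basis of eigenforms $\omega^\alpha$ of the curvature operator, viewed as skew-symmetric matrices with $|\omega^\alpha|^2=2$. Then
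$$
R_{ijkl}=\sum_\alpha\lambda_\alpha\,\omega^\alpha_{ij}\omega^\alpha_{kl},\qquad
\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}=\sum_\alpha\omega^\alpha_{ij}\omega^\alpha_{kl}.\tag{1}
$$
For each $\alpha$ define $S^\alpha$, $U^\alpha$ and $b_\alpha$ as follows, dropping $\alpha$ whenever it is fixed:
$$
S_{ijkl}=\omega_{ip}R_{pjkl}+\omega_{jp}R_{ipkl}+\omega_{kp}R_{ijpl}+\omega_{lp}R_{ijkp},
$$
$$
U_{ijkl}=\omega_{qi}S_{qjkl},\qquad b=\langle R,U\rangle .
$$
Like $R$, the tensor $S$ has the symmetries
$$
S_{ijkl}=-S_{jikl}=S_{klij}.\tag{2}
$$

**Step 1. The Bochner formula.** By (1), the Ricci identity reads
$$
(\nabla_q\nabla_i-\nabla_i\nabla_q)R=\sum_\alpha\lambda_\alpha\omega^\alpha_{qi}S^\alpha .
$$
The second Bianchi identity is $\nabla_qR_{ijkl}=\nabla_iR_{qjkl}-\nabla_jR_{qikl}$, and by hypothesis $\nabla_qR_{qjkl}=0$. With $\Delta=\nabla_q\nabla_q$, these give
$$
\langle R,\Delta R\rangle=2R_{ijkl}\,(\nabla_q\nabla_i-\nabla_i\nabla_q)R_{qjkl}=2\sum_\alpha\lambda_\alpha b_\alpha.\tag{3}
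$$

**Step 2. Two identities.** We claim that
$$
b=\tfrac14|S|^2=\langle P,U\rangle,\tag{4}
$$
$$
\sum_\alpha U^\alpha=(n-1)P.\tag{5}
$$

By (2), the four terms defining $S$ have the same inner product with $S$. For the first term this inner product is $b$, so $|S|^2=4b$. Moreover,
$$
\langle R-P,U\rangle=\tfrac2{n-1}\,\omega_{qi}\,S_{qjil}R_{jl}=0,
$$
because $S_{qjil}R_{jl}$ is symmetric in $q,i$. This proves (4).

Applying the second formula in (1) to the four terms of $U^\alpha$ gives
$$
\sum_\alpha U^\alpha_{ijkl}=(n-1)R_{ijkl}+R_{jikl}+(R_{jkli}-\delta_{ik}R_{jl})+(R_{jlik}+\delta_{il}R_{jk}).
$$
This is (5), by the first Bianchi identity.

**Step 3. The key estimate.** Since $\omega_{ij}R_{ijkl}=2\lambda\omega_{kl}$, we have
$$
\omega_{ij}S_{ijkl}=2\,\omega_{ij}\omega_{ip}R_{pjkl}+2\lambda\,\omega_{kp}(\omega_{pl}+\omega_{lp})=0.\tag{6}
$$
The first term vanishes because $\omega_{ij}\omega_{ip}$ is symmetric in $j,p$.

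So for fixed $k,l$ the Lemma applies to $\sigma_{ij}=S_{ijkl}$, and $U_{ijkl}=-(\omega\sigma)_{ij}$. Summing over $k,l$ gives $|U|^2\le\frac12|S|^2=2b$. By Cauchy–Schwarz,
$$
b^2=\langle P,U\rangle^2\le 2b\,|P|^2 .
$$
Together with (4) and (5), this shows
$$
0\le b_\alpha\le2|P|^2,\qquad \sum_\alpha b_\alpha=(n-1)|P|^2.\tag{7}
$$

**Step 4. Conclusion.** The difference $\lambda_\alpha-\lambda_{m+1}$ is nonpositive for $\alpha\le m$ and nonnegative otherwise. So (7) gives
$$
\begin{aligned}
\sum_\alpha\lambda_\alpha b_\alpha
&=(n-1)\lambda_{m+1}|P|^2+\sum_\alpha(\lambda_\alpha-\lambda_{m+1})b_\alpha\\
&\ge(n-1)\lambda_{m+1}|P|^2+2|P|^2\sum_{\alpha\le m}(\lambda_\alpha-\lambda_{m+1})
=2\Lambda|P|^2 .
\end{aligned}
$$
By (3), every manifold with harmonic curvature therefore satisfies
$$
\tfrac12\Delta|R|^2\ \ge\ |\nabla R|^2+4\Lambda|P|^2.\tag{8}
$$

If $M$ is closed and $\Lambda\ge0$, the subharmonic function $|R|^2$ is constant. Then (8) gives $\nabla R=0$ and $\Lambda|P|^2=0$. In particular, $M$ is locally symmetric.

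Suppose also that $\Lambda(x)>0$. Then $P(x)=0$, so for orthonormal $X,Y\in T_xM$,
$$
\operatorname{Ric}(X,X)=(n-1)\sec(X,Y)=\operatorname{Ric}(Y,Y).
$$
Summing over an orthonormal basis containing $X$ shows that this common value is $\operatorname{scal}(x)/n$. So all sectional curvatures at $x$ equal one number $\kappa$, and $\frac{n-1}2\kappa=\Lambda(x)>0$. Since $\nabla R=0$, the manifold has constant curvature $\kappa$. Being complete, it is a quotient of a round sphere. $\blacksquare$

## 3. Arbitrary harmonic curvature tensors

An algebraic curvature tensor field $T$ is *harmonic* if it is divergence free and satisfies the second Bianchi identity. The Bochner inequality of [CMR] holds for all such $T$. A small correction to Step 3 recovers this too, again without the Ricci–Weyl decomposition.

Let $E_{jl}=T_{ijil}$, and define $P_T$ like $P$, with $T$ and $E$ in place of $R$ and $\operatorname{Ric}$.

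**Theorem 2.** *Every harmonic algebraic curvature tensor $T$ on a Riemannian manifold of dimension $n\ge3$ satisfies*
$$
\tfrac12\Delta|T|^2\ge|\nabla T|^2+4\Lambda|P_T|^2 .
$$
*If $M$ is closed and $\Lambda\ge0$, then $T$ is parallel. If also $\Lambda>0$ somewhere, then $T$ is a constant multiple of $\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}$.*

*Proof.* Keep the eigenforms $\omega^\alpha$ of $R$, but define $S,U,b$ using $T$. Steps 1, 2 and 4 apply as before. It remains to show $b\le2|P_T|^2$. By Cauchy–Schwarz, it suffices to find a tensor $V$ with $\langle P_T,V\rangle=b$ and $|V|^2\le2b$.

Put $v_{kl}=\omega_{ij}T_{ijkl}$ and $\tau_{kl}=\omega_{ij}S_{ijkl}$. The computation in (6) now gives $\tau=\omega v-v\omega$, so $\langle\tau,\omega\rangle=0$. Hence
$$
S'=S-\tfrac12(\omega\otimes\tau+\tau\otimes\omega)
$$
has the symmetries (2) and satisfies
$$
\omega_{ij}S'_{ijkl}=0,\qquad \langle S,S'\rangle=|S'|^2=|S|^2-|\tau|^2 .
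$$
Define
$$
U'_{ijkl}=\omega_{qi}S'_{qjkl},\qquad V=U'+\tfrac12(\tau\omega)\otimes\omega .
$$
The two summands of $V$ are orthogonal, since $S'_{ijkl}\omega_{kl}=0$. Applying the Lemma to each gives
$$
|V|^2\le\tfrac12|S'|^2+\tfrac14|\tau|^2\le\tfrac12|S|^2=2b .
$$

The proof of (4) gives $\langle P_T,U'\rangle=\frac14\langle S,S'\rangle=\frac14|S'|^2$. For the other summand,
$$
\langle P_T,(\tau\omega)\otimes\omega\rangle=\big\langle v-\tfrac2{n-1}\omega E,\ \tau\omega\big\rangle=-\langle v\omega,\tau\rangle=\tfrac12|\tau|^2 .
$$
Here the term containing $E$ vanishes because $E$ is symmetric and $\omega\tau\omega$ is skew-symmetric. The last equality holds because the skew-symmetric part of $v\omega$ is $-\frac12\tau$. Therefore $\langle P_T,V\rangle=\frac14(|S'|^2+|\tau|^2)=b$. $\blacksquare$

## 4. Complete manifolds

The next statement contains Theorems 1.6 and 1.8 of [CMR]. The proofs there pass through the Weyl tensor, the classification of complete locally conformally flat manifolds with $\operatorname{Ric}\ge0$, and the Caffarelli–Gidas–Spruck theorem. Applying (8) directly avoids all of these. I do not revisit the separate results of [CMR] on integral Weyl bounds or on three-manifolds with $\operatorname{Ric}\geq 0$.

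A manifold is *parabolic* if every subharmonic function that is bounded above is constant. A complete manifold is parabolic if $\int_1^\infty t\,\operatorname{vol}(B_t)^{-1}dt=\infty$ (see [G, §7]). This volume condition is the hypothesis used in [CMR].

**Theorem 3.** *Let $M$ be complete, with harmonic curvature and $\Lambda\ge0$. The conclusions of Theorem 1 hold in each of the following cases.*

*(a) $M$ is parabolic.*

*(b) $\Lambda\ge c/(1+r^2)$ outside a compact set $K\ne M$, where $c>0$ and $r$ is the distance from a fixed point.*

*In particular, in case (b) $M$ is a quotient of a round sphere.*

*Proof.* By the end of Step 4, it suffices to show that the subharmonic function $|R|^2$ is constant.

We first check, as in [CMR], that $\operatorname{Ric}\ge0$ and that $R$ is bounded. From $\Lambda\ge0$ we get $\lambda_1+\dots+\lambda_j\ge0$ for all $j\ge m+1$. The case $j=n-1$ gives $\operatorname{Ric}\ge0$. The case $j=N-1$ gives $\lambda_N\le\sum_\alpha\lambda_\alpha=\operatorname{scal}/2$. The scalar curvature is constant, because $\nabla\operatorname{scal}=2\operatorname{div}\operatorname{Ric}=0$. So the eigenvalues are bounded above and have constant sum, and $|R|$ is bounded. This settles (a).

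For (b), let $f=|R|^2-\frac{2\operatorname{scal}^2}{n(n-1)}$. This is the squared distance from $R$ to the line of constant curvature tensors. By Step 4, that line is the kernel of the linear map $R\mapsto P$. Hence $|P|^2\ge c_nf$ for some $c_n>0$. By (8), there are $a>0$ and $r_0\ge1$ such that
$$
r^2\Delta f\ge af\quad\text{wherever } r\ge r_0 .
$$

Let $\mu=\max_{\{r\le r_0\}}f$, and suppose that $f(x)>\mu$ for some $x$. For all small $\varepsilon>0$, the function $f-\varepsilon\log r$ exceeds both $\mu$ and $f(x)/2$ at $x$. Since $f$ is bounded, this function attains its maximum over $\{r\ge r_0\}$ at a point $y$. Necessarily $r(y)>r_0$ and $f(y)>f(x)/2$.

As $\operatorname{Ric}\ge0$, Laplacian comparison gives $\Delta\log r\le(n-2)/r^2$ in the barrier sense [C]. Therefore
$$
0<\tfrac a2f(x)\le r(y)^2\Delta f(y)\le(n-2)\varepsilon,
$$
which is false for small $\varepsilon$. So $f$ attains its maximum, and it is constant by the strong maximum principle. $\blacksquare$

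## References

[BG] R. G. Bettiol and M. J. Goodman, *Curvature operators and rational cobordism*, arXiv:2212.07548.

[C] E. Calabi, *An extension of E. Hopf's maximum principle with an application to Riemannian geometry*, Duke Math. J. 25 (1958), 45–56.

[CMR] G. Colombo, M. Mariani and M. Rigoli, *Tachibana-type theorems on complete manifolds*, arXiv:2202.09702.

[G] A. Grigor'yan, *Analytic and geometric background of recurrence and non-explosion of the Brownian motion on Riemannian manifolds*, Bull. Amer. Math. Soc. 36 (1999), 135–249.

[LP] X. Li and P. Petersen, *Tachibana's theorem revisited*, arXiv:2609.36226.

[PW] P. Petersen and M. Wink, *New curvature conditions for the Bochner technique*, Invent. Math. 224 (2021), 33–54.

[T] S. Tachibana, *A theorem on Riemannian manifolds of positive curvature operator*, Proc. Japan Acad. 50 (1974), 301–302.
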